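# Variance Scaling Laws for Tipping Points with Leading-Order Nonlinear Terms on Arbitrary Networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Variance growth before a tipping point is usually derived by linearizing at a steady state. This fails when the restoring force is nonlinear to leading order. For one fast variable with drift $pU^k$, Romano and Kuehn obtained the scaling law $|p|^{-2/(k+1)}$. We treat any number of such variables, coupled diffusively through an arbitrary weighted graph. We prove that the stationary covariance matrix and the recovery rate agree with those of a self-consistent Ornstein–Uhlenbeck process, up to a factor depending only on $k$. The factor tends to one when an explicit parameter tends to zero. This yields the finite-size crossover on rings and sharp asymptotics on lattices of dimension at least two. For vertex-transitive networks we also remove the quasi-steady assumption and determine the order of the variance up to the bifurcation time.

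**Keywords:** tipping point, warning sign, scaling law, network, stochastic differential equation, statistical linearization, spectral gap.

## 1 Introduction

Growing variance and slower recovery are the standard early-warning signs for a bifurcation-induced tipping point [14, 20]. Their scaling laws are usually obtained by freezing the slow variable of a fast-slow system and replacing the fast variable by an Ornstein–Uhlenbeck (OU) process. Romano and Kuehn [19] considered the equation

$$
dU=pU^k\,dt+\sigma\,dW,\qquad p<0,\quad k\text{ odd},
$$

for which this replacement is unavailable when $k\ge3$. By integrating the stationary density, they proved that the variance is proportional to $|p|^{-2/(k+1)}$. They noted that higher-dimensional systems would require approximation or reduction methods.

Here we study networks of such elements. Let $\Lambda$ be a set of $N$ nodes with weights $c_{xy}=c_{yx}\ge0$, and let $(Ku)_x=\sum_yc_{xy}(u_x-u_y)$. With independent Brownian motions $W_x$, consider

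$$
dU_x=\big(-(KU)_x+pU_x^k\big)\,dt+\sigma\,dW_x,\qquad x\in\Lambda. \tag{1}
$$

The variance scaling laws for spatial systems in [4, 11, 15] are derived for the linearized equation. The linearization of (1) does not contain $p$ and has no stationary distribution. The stationary density of (1) itself is explicit, but its moments are $N$-dimensional integrals, and the limits $N\to\infty$ and $p\nearrow0$ do not commute.

We replace $pU_x^k$ by $-M_xU_x$, where the diagonal matrix $M$ solves

$$
M_x=k!!\,|p|\,v_x^{(k-1)/2},\qquad v_x=\frac{\sigma^2}{2}\big((K+M)^{-1}\big)_{xx}.
$$

Our main result is that the stationary covariance matrix $V_\infty$ of (1) satisfies

$$
C^{-1}\,\frac{\sigma^2}{2}(K+M)^{-1}\ \le\ V_\infty\ \le\ C\,\frac{\sigma^2}{2}(K+M)^{-1}
$$

as quadratic forms, with $C$ depending only on $k$. There is no restriction on the graph, the weights, the noise level or $p<0$. We also compare the recovery rates and give a criterion for asymptotic exactness. The exponent of [19] is the case $N=1$.

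The approximation itself is classical. It is called statistical linearization in engineering [9] and the Hartree approximation in physics. Its error for systems with many degrees of freedom has been studied by simulation [16]. For $k=3$, the stationary law is a lattice $\varphi^4$ measure. Skeleton inequalities then control the covariance perturbatively [8], and Bauerschmidt and Dagallier [3] bound the log-Sobolev constant on any graph in terms of susceptibilities. The recently announced proofs of the Kannan–Lovász–Simonovits conjecture [2, 5] compare the spectral gap of a log-concave measure with its covariance. They do not determine the covariance, and we do not use them. Weak confinement has also been studied for pinned interfaces and interfaces above a wall [6, 13, 21]. In particular, our exponent for the infinite chain agrees with the one in [13]. We know of no earlier two-sided comparison that is uniform over all graphs and all strengths of the nonlinearity, even for $k=3$.

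Our proof uses the random walk representation originating in [12, 17]. The idea that noise keeps a degenerate Hessian from remaining small appears in Dario's work on gradient interfaces [10]. The new ingredient is a comparison of local times that makes this effect quantitative on every graph.

Section 2 sets up the problem and proves the key damping estimate. Section 3 proves the covariance scaling law. Section 4 derives the consequences for lattices, heterogeneous networks, sliding-window alarms and a drifting parameter.

## 2 Background and Framework

Fix an odd integer $k=2n+1\ge3$. Throughout, $c,C>0$ denote constants that depend only on $k$ and may change from line to line. We allow the more general system

$$
dU_x=\big(-(KU)_x-b_x(U_x)\big)\,dt+\sigma\,dW_x,\qquad\sigma>0, \tag{2}
$$

where each $b_x$ is a nonzero odd polynomial of degree at most $k$ with nonnegative coefficients. This includes (1), also with node-dependent $p$. It also includes the pitchfork drift $pu-u^3$ for all $p\le0$. Let $\xi$ be a standard normal variable.

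**Theorem 2.1.** *There is exactly one positive diagonal matrix $M=\operatorname{diag}(M_x)$ such that*

$$
M_x=\mathbb E\,b_x'(\sqrt{v_x}\,\xi),\qquad v_x=\frac{\sigma^2}{2}G_{xx},\qquad G=(K+M)^{-1}. \tag{3}
$$

Multiplying $U$ by $\sqrt2/\sigma$ preserves the class (2), the matrix $M$ and the time scale. We therefore take $\sigma^2=2$ in the rest of this section and in the proofs of all theorems.

*Proof.* The function $\beta_x(v)=\mathbb E\,b_x'(\sqrt v\,\xi)$ is a nonzero polynomial with nonnegative coefficients. Hence

$$
S\mapsto\operatorname{tr}(KS)+\sum_x\int_0^{S_{xx}}\beta_x(v)\,dv-\log\det S
$$

is strictly convex on positive definite matrices, and it tends to infinity at the boundary and at infinity. Its unique critical point is characterized by $S^{-1}=K+\operatorname{diag}(\beta_x(S_{xx}))$, which is (3). ∎

Define the convex, even function

$$
H(u)=\frac12\langle u,Ku\rangle+\sum_x\int_0^{u_x}b_x(z)\,dz.
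$$

The stationary distribution of (2) is $\mu\propto e^{-H}du$. We write $V_\infty$ for its covariance matrix and $\mu(f)=\int f\,d\mu$. The *recovery rate* $\lambda$ is the spectral gap of (2), that is, $\lambda=\inf_f\mu(|\nabla f|^2)/\operatorname{Var}_\mu f$.

Set $w_x=b_x'/M_x$. By (3),

$$
w_x(\sqrt{v_x}\,z)=\sum_{i=0}^n\theta_{x,i}\frac{z^{2i}}{\mathbb E\xi^{2i}},\qquad\theta_{x,i}\ge0,\quad\sum_i\theta_{x,i}=1. \tag{4}
$$

Inside integrals against $\mu$, $w_x$ stands for $w_x(u_x)$.

We analyze $\mu$ through an auxiliary process in which each node has its own speed:

$$
d\varphi_x=-M_x^{-1}\partial_xH(\varphi)\,dt+\sqrt{2/M_x}\,dW_x. \tag{5}
$$

The drift is polynomial and dissipative for the inner product $\langle\cdot,M\cdot\rangle$. Subtracting the noise gives an ordinary differential equation with a unique global solution. Thus $\varphi(t)$ is $C^1$ in the initial value and the noise path, and is polynomially bounded in their norms. In particular it has all moments.

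Let $P_t$ be the semigroup of (5) and $\mathcal L$ its generator. Put $\langle z,z'\rangle_*=\sum_xz_xz'_x/M_x$, with norm $|\cdot|_*$. Call a function *admissible* if it is $C^1$ with polynomially bounded gradient.

We recall some standard facts [1, Ch. 3]. The operator $\mathcal L$ is self-adjoint in $L^2(\mu)$, has $C_c^\infty$ as a core, and has only constants in its kernel. For admissible $f,F$,

$$
\operatorname{Cov}_\mu(f,F)=\int_0^\infty\mu\big(\langle\nabla P_tf,\nabla F\rangle_*\big)\,dt. \tag{6}
$$

For $\chi\in C_c^\infty$ and $\psi=M^{-1}\nabla\chi$, the integrated Bochner identity reads

$$
\mu\big((\mathcal L\chi)^2\big)=\mu\big(\langle\psi,K\psi\rangle\big)+\sum_xM_x\,\mu\big(|\nabla\psi_x|_*^2+w_x\psi_x^2\big). \tag{7}
$$

We also need the usual duality argument behind the Brascamp–Lieb inequality.

**Lemma 2.2.** *Let $B$ be positive definite. If (7) is at least $\mu(\langle\psi,B\psi\rangle)$ for all $\chi\in C_c^\infty$, then $V_\infty\le B^{-1}$ and $\lambda\ge\lambda_{\min}(B)$.*

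*Proof.* The space $\mathcal LC_c^\infty$ is dense in the mean-zero subspace of $L^2(\mu)$. So for admissible $f$,

$$
\operatorname{Var}_\mu f=\sup_\chi\Big\{2\mu\big(\langle\nabla f,\psi\rangle\big)-\mu\big((\mathcal L\chi)^2\big)\Big\}\le\mu\big(\langle\nabla f,B^{-1}\nabla f\rangle\big).
$$

Both claims follow. ∎

Let $X$ be the continuous-time random walk on $\Lambda$ with generator $Q=-M^{-1}K$, independent of $\varphi$. Its transition matrix $q_t=e^{tQ}$ satisfies

$$
M_xq_t(x,y)=M_yq_t(y,x),\qquad\int_0^\infty e^{-t}q_t(x,y)\,dt=G_{xy}M_y. \tag{8}
$$

By reversibility, $q_t(x,x)$ is nonincreasing in $t$. Comparing the probability densities $1_{[0,1]}$ and $e^{-t}$ gives

$$
L_x:=\int_0^1q_r(x,x)\,dr\ \ge\ M_xv_x. \tag{9}
$$

The Jacobian $J_{s,t}(x,y)=\partial\varphi_x(t)/\partial\varphi_y(s)$ solves $\partial_tJ=\big(Q-\operatorname{diag}(w_x(\varphi_x(t)))\big)J$. Define the damping accumulated along the walk by

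$$
A_t=\int_0^tw_{X_r}(\varphi_{X_r}(r))\,dr.
$$

The Feynman–Kac formula gives

$$
j_{s,t}(y,x):=\frac{M_x}{M_y}J_{s,t}(x,y)=\mathbb E\big[e^{-(A_t-A_s)}1_{\{X_t=x\}}\,\big|\,X_s=y,\ \varphi\big]. \tag{10}
$$

In particular, the entries of $j_{s,t}$ and of $J_{s,t}$ lie between $0$ and those of $q_{t-s}$.

**Theorem 2.3 (uniform damping).** *For all deterministic initial values $\varphi(0)$ and $X_0$, and all $t\ge0$,*

$$
\mathbb E\,e^{-A_t}\le Ce^{-ct}.
$$

*Proof.* We show that if the walk is rarely damped, then its loops are rarely damped. The noise then produces fluctuations of size $\sqrt{v_x}$ at the nodes it visits, and these force damping by (4). Put

$$
\delta=1-\mathbb Ee^{-A_2},\qquad a(x,t)=\frac1{L_x}\int_0^{1\wedge t}\mathbb E\,j_{t-r,t}(x,x)\,dr\in[0,1].
$$

*Step 1: Comparison of local times.* We claim that

$$
\int_0^2\mathbb E\,a(X_t,t)\,dt\ \ge\ \frac12-2\sqrt{2\delta}. \tag{11}
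$$

Let $\tau_x=\inf\{t\ge0:X_t=x\}$. By the strong Markov property,

$$
\pi_x(t):=\mathbb P(X_t=x)=\mathbb E\big[1_{\{\tau_x\le t\}}\,q_{t-\tau_x}(x,x)\big].
$$

For $s,r\ge0$ define

$$
\omega_x(s,r)=\mathbb E\big[1_{\{\tau_x\le s\wedge1,\ s+r\le\tau_x+1\}}\,q_{s+r-\tau_x}(x,x)\big].
$$

This vanishes outside $D=\{s\ge0,\ 0\le r\le1,\ s+r\le2\}$. Since $q_t(x,x)$ is nonincreasing,

$$
\omega_x(s,r)\le\min\{\pi_x(s),\,\pi_x(s+r)\}. \tag{12}
$$

Substituting $r'=s+r-\tau_x$ gives

$$
\iint_D\omega_x(s,r)\,q_r(x,x)\,ds\,dr=\mathbb P(\tau_x\le1)\iint_{0\le r\le r'\le1}q_{r'}(x,x)\,q_r(x,x)\,dr\,dr'=\tfrac12\,\mathbb P(\tau_x\le1)L_x^2 .
$$

Moreover $\sum_x\mathbb P(\tau_x\le1)L_x\ge\sum_x\int_0^1\pi_x(t)\,dt=1$. Using the two bounds in (12) one after the other, we get

$$
\begin{aligned}
\int_0^2\mathbb E\,a(X_t,t)\,dt
&=\sum_x\frac1{L_x}\iint_D\pi_x(s+r)\,\mathbb Ej_{s,s+r}(x,x)\,ds\,dr\\
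&\ge\sum_x\frac1{L_x}\iint_D\omega_x(s,r)\,\mathbb Ej_{s,s+r}(x,x)\,ds\,dr\\
&\ge\frac12-\sum_x\frac1{L_x}\iint_D\pi_x(s)\big(q_r(x,x)-\mathbb Ej_{s,s+r}(x,x)\big)\,ds\,dr .
\end{aligned}
$$

On $D$ we have $A_{s+r}-A_s\le A_2$. By (10), the last sum is therefore at most

$$
\int_0^2\mathbb E\big[Y_s(1-e^{-A_2})\big]\,ds,\qquad Y_s=\frac1{L_{X_s}}\int_0^11_{\{X_{s+r}=X_s\}}\,dr.
$$

The Markov property gives

$$
\mathbb E[Y_s^2\mid X_s=x]=\frac2{L_x^2}\iint_{0\le r\le r'\le1}q_r(x,x)\,q_{r'-r}(x,x)\,dr\,dr'\le2.
$$

Since $\mathbb E(1-e^{-A_2})^2\le\delta$, the Cauchy–Schwarz inequality proves (11).

*Step 2: Anti-concentration.* Fix $x$ and $0<t\le2$. Write $a=a(x,t)$ and $\ell=L_x/M_x$. We claim that

$$
\mathbb E\big[w_x(\varphi_x(t))\wedge1\big]\ge c\,a^{k+3}. \tag{13}
$$

The Malliavin derivative of $\varphi_x(t)$ with respect to $W_z$ at time $s\le t$ is $\sqrt{2/M_z}\,J_{s,t}(x,z)$. It is bounded, so the Gaussian Poincaré inequality and Gaussian integration by parts apply [18]. The former, with (8), gives

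$$
\operatorname{Var}\varphi_x(t)\le\sum_z\int_0^t\frac2{M_z}q_{t-s}(x,z)^2\,ds=\frac1{M_x}\int_0^{2t}q_r(x,x)\,dr\le4\ell.
$$

By the same calculation, the centered Gaussian variable

$$
Z=\sum_z\int_{t-(1\wedge t)/2}^t\sqrt{2/M_z}\;q_{t-s}(x,z)\,dW_z(s)
$$

has variance at most $\ell$. Integration by parts and the substitution $r=2(t-s)$ give

$$
\operatorname{Cov}(\varphi_x(t),Z)=\frac1{M_x}\int_0^{1\wedge t}\sum_zq_{r/2}(x,z)\,\mathbb Ej_{t-r/2,t}(z,x)\,dr\ \ge\ a\ell.
$$

Here we used $j_{t-r,t}=j_{t-r,t-r/2}\,j_{t-r/2,t}$ and the entrywise bound $j_{t-r,t-r/2}\le q_{r/2}$.

Let $(\Delta\varphi,\Delta Z)$ be the difference of two independent copies of $(\varphi_x(t),Z)$. Let $\mathcal A=\{|\Delta\varphi|>a\sqrt{\ell/2}\}$. Splitting according to $\mathcal A$ and using Hölder's inequality,

$$
2a\ell\le\mathbb E[\Delta\varphi\,\Delta Z]\le a\ell+\|\Delta\varphi\|_2\,\|\Delta Z\|_4\,\mathbb P(\mathcal A)^{1/4}\le a\ell+4\cdot3^{1/4}\ell\,\mathbb P(\mathcal A)^{1/4}.
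$$

Thus $\mathbb P(\mathcal A)\ge a^4/768$. Since $\ell\ge v_x$ by (9), we obtain

$$
\mathbb P\big(|\varphi_x(t)|\ge a\sqrt{v_x}/3\big)\ge a^4/1536.
$$

On this event, (4) gives $w_x(\varphi_x(t))\ge ca^{k-1}$. This proves (13).

*Step 3: Iteration.* Suppose $\delta\le1/128$, so that the right side of (11) is at least $1/4$. We have $1-e^{-z}\ge z/3$ on $[0,2]$. The independence of $X$ and $\varphi$, (13) and Jensen's inequality then give

$$
\delta\ge\frac13\int_0^2\mathbb E\big[w_{X_t}(\varphi_{X_t}(t))\wedge1\big]\,dt\ge c\int_0^2\mathbb E\,a(X_t,t)^{k+3}\,dt\ge 2c\,8^{-(k+3)}.
$$

So in all cases $\mathbb Ee^{-A_2}\le1-c$, uniformly in the initial values. The Markov property of $(\varphi,X)$ at times $2,4,6,\dots$ finishes the proof. ∎

## 3 Asymptotic Result for the Covariance

The OU process with drift matrix $-(K+M)$ has covariance $\frac{\sigma^2}2G$ and recovery rate $\lambda_0=\lambda_{\min}(K+M)$. Define

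$$
\gamma=\max_x\frac{(GMG)_{xx}}{G_{xx}}\in(0,1].
$$

Informally, $\gamma$ is the largest share of a node's variance that comes from modes damped by $M$ rather than by the coupling.

**Theorem 3.1 (covariance scaling law).** *There are constants $C_1,C_2$, depending only on $k$, such that every system (2) has the following properties.*

*(i) The covariance and the recovery rate satisfy*

$$
C_1^{-1}\frac{\sigma^2}2G\le V_\infty\le C_1\frac{\sigma^2}2G,\qquad C_1^{-1}\lambda_0\le\lambda\le C_1\lambda_0.
$$

*(ii) If $\eta:=C_2\,\gamma\,(\log(e/\gamma))^{2k-4}\le1/2$, then*

$$
\frac{\sigma^2}2\big(K+(1+\eta)M\big)^{-1}\le V_\infty\le\frac{\sigma^2}2\big(K+(1-\eta)M\big)^{-1},
$$

*and*

$$
\Big|\frac\lambda{\lambda_0}-1\Big|\le\eta,\qquad\Big|\frac{(V_\infty)_{xx}}{v_x}-1\Big|\le2\gamma\eta\quad\text{for all }x.
$$

*Proof.* We first turn Theorem 2.3 into a gradient estimate, which gives (i). We then show that functions of a single node are weakly correlated with slowly varying observables when $\gamma$ is small. This lets us replace $w_x$ by $1$ in (7), which gives (ii).

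*Step 1: Gradient estimate.* For admissible $f$ we have $\partial_yP_tf=\mathbb E\sum_x\partial_xf(\varphi(t))J_{0,t}(x,y)$. By the Cauchy–Schwarz inequality,

$$
\frac{(\partial_yP_tf)^2}{M_y}\le\Big(\mathbb E\sum_xj_{0,t}(y,x)\Big)\Big(\mathbb E\sum_xJ_{0,t}(x,y)\frac{(\partial_xf(\varphi(t)))^2}{M_x}\Big).
$$

The first factor is $\mathbb Ee^{-A_t}$ with $X_0=y$. We apply Theorem 2.3, sum over $y$ and use $\sum_yJ_{0,t}(x,y)\le1$. This gives

$$
|\nabla P_tf|_*^2\le Ce^{-ct}P_t\big(|\nabla f|_*^2\big). \tag{14}
$$

*Step 2: Proof of (i).* By (6) and (14), $\operatorname{Var}_\mu f\le C\mu(|\nabla f|_*^2)$. For $\chi\in C_c^\infty$ we also have

$$
\mu(|\nabla\chi|_*^2)^2=\big(\mu(\chi\mathcal L\chi)\big)^2\le\operatorname{Var}_\mu(\chi)\,\mu\big((\mathcal L\chi)^2\big).
$$

Hence $\mu((\mathcal L\chi)^2)\ge c\mu(|\nabla\chi|_*^2)=c\mu(\langle\psi,M\psi\rangle)$. By (7), the same quantity is at least $\mu(\langle\psi,K\psi\rangle)$. Averaging the two bounds, we may apply Lemma 2.2 with $B=c(K+M)$. Thus $V_\infty\le CG$ and $\lambda\ge c\lambda_0$.

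Under a centered log-concave measure, every linear functional has exponential tails on the scale of its standard deviation, with universal constants [7]. Therefore

$$
\mu\big(|u_x|>R\sqrt{v_x}\big)\le Ce^{-cR},\qquad R\ge0. \tag{15}
$$

With (4), this gives $\mu(w_x^2)\le C$.

Integration by parts gives $\mu(u\,\nabla H^{\mathsf T})=I$ and $\mu(\nabla H\,\nabla H^{\mathsf T})=\mu(\nabla^2H)$. The Cauchy–Schwarz inequality then yields the Cramér–Rao bound

$$
V_\infty\ge\mu(\nabla^2H)^{-1}=\big(K+\operatorname{diag}(M_x\,\mu(w_x))\big)^{-1}. \tag{16}
$$

Hence $V_\infty\ge cG$. Linear test functions show that $\lambda\le1/\|V_\infty\|\le C\lambda_0$. This proves (i).

*Step 3: Functions of one node.* Let $h=h(u_x)$ and $F$ be admissible. Let $(s,s')$ be $(2,2)$ or $(\infty,1)$, and take norms with respect to $\mu$. We claim that

$$
|\operatorname{Cov}_\mu(h,F)|\le C\sqrt{\gamma v_x}\;\|h'\|_s\,\big\||\nabla F|_*\big\|_{s'}. \tag{17}
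$$

Put $f=\int_0^1P_th\,dt$. Then $|\partial_yf|\le\int_0^1q_t(x,y)P_t|h'|\,dt$. By (8), $\|\partial_yf\|_s\le e\,G_{xy}M_y\|h'\|_s$. Consequently

$$
\big\||\nabla f|_*\big\|_s^2\le e^2(GMG)_{xx}\|h'\|_s^2\le e^2\gamma v_x\|h'\|_s^2.
$$

By (6), $\operatorname{Cov}_\mu(h,F)=\sum_{i\ge0}\mu(\langle\nabla P_if,\nabla F\rangle_*)$. Hölder's inequality and (14) now give (17).

*Step 4: Gaussian moments.* Write $(G\nabla H)_x=u_x+\rho_x$, where

$$
\rho_x=\sum_yG_{xy}\big(b_y(u_y)-M_yu_y\big).
$$

This function is odd, so it has mean zero. Also

$$
\mu(|\nabla\rho_x|_*^2)=\sum_yG_{xy}^2M_y\,\mu\big((w_y-1)^2\big)\le C\gamma v_x.
$$

Integration by parts gives $\mu\big(h(u_x)(u_x+\rho_x)\big)=v_x\,\mu(h'(u_x))$, a perturbation of Stein's identity for the normal law. Take $h=u_x^{2i-1}$ with $1\le i\le n$. By (15), and (17) with $s=2$,

$$
\big|\mu(u_x^{2i})-(2i-1)\,v_x\,\mu(u_x^{2i-2})\big|\le C\gamma v_x^i.
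$$

By induction, $|\mu(u_x^{2i})-v_x^i\,\mathbb E\xi^{2i}|\le C\gamma v_x^i$. Then (4) gives

$$
|\mu(w_x)-1|\le C\gamma. \tag{18}
$$

Together with (16), this proves the lower bound on $V_\infty$ in (ii). It also gives $\lambda\le1/\|V_\infty\|\le(1+\eta)\lambda_0$.

*Step 5: Sharp upper bound.* Let $R=C\log(e/\gamma)\ge1$. Let $h=w_x$ on $[-R\sqrt{v_x},R\sqrt{v_x}]$, continued by its tangent lines outside this interval. Since $w_x$ is even and convex, $0\le h\le w_x$. If the constant in $R$ is large enough, (4) and (15) give

$$
\|h'\|_\infty\le CR^{k-2}v_x^{-1/2},\qquad\mu(w_x-h)\le Ce^{-cR}\le C\gamma.
$$

Let $F\in C_c^\infty$ with $\mu(F^2)=1$, and put $\mathcal E=\mu(|\nabla F|_*^2)$. Then $\mu(|\nabla(F^2)|_*)\le2\sqrt{\mathcal E}$. By (18), and (17) with $s=\infty$,

$$
\begin{aligned}
\mathcal E+\mu(w_xF^2)&\ge\mathcal E+\mu(h)+\operatorname{Cov}_\mu(h,F^2)\\
&\ge\mathcal E+1-C\gamma-CR^{k-2}\sqrt{\gamma\,\mathcal E}\\
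&\ge1-C\gamma R^{2k-4}\ \ge\ 1-\eta,
\end{aligned}
$$

provided $C_2$ is large enough. By homogeneity, this applies to each $\psi_x$ in (7). Lemma 2.2 therefore holds with $B=K+(1-\eta)M$. This gives the upper bound on $V_\infty$ and $\lambda\ge(1-\eta)\lambda_0$.

*Step 6: Diagonal entries.* Let $S=M^{1/2}GM^{1/2}$, so that $0<S\le I$. Then

$$
M^{1/2}\big(K+(1\pm\eta)M\big)^{-1}M^{1/2}=S(I\pm\eta S)^{-1},
$$

and both matrices lie between $S-2\eta S^2$ and $S+2\eta S^2$. Hence $-2\eta\,GMG\le V_\infty-G\le2\eta\,GMG$. Taking diagonal entries completes the proof. ∎

The constant in (i) cannot be replaced by $1$. For a single node in (1) we have $\gamma=1$, and the integration in [19] gives

$$
V_\infty=\Big(\frac{(k+1)\sigma^2}{2|p|}\Big)^{2/(k+1)}\frac{\Gamma(3/(k+1))}{\Gamma(1/(k+1))}.
$$

(The formula printed there corresponds to $\sigma=1$ and lacks a factor $1/3$.) For $k=3$, the ratio $V_\infty/v_x$ equals $\sqrt{12}\,\Gamma(3/4)/\Gamma(1/4)>1$ for every $p<0$.

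## 4 Statistics for early-warning signs on networks

We return to (1). Write $\asymp$ for two-sided bounds up to constants, and $\sim$ when a ratio tends to one. In the examples, the constants may also depend on $\sigma$.

Call the network *homogeneous* if its weight-preserving permutations act transitively on $\Lambda$. By uniqueness in Theorem 2.1, we then have $M=mI$. If $\kappa_1,\dots,\kappa_N$ are the eigenvalues of $K$, equation (3) becomes

$$
m=k!!\,|p|\,v^n,\qquad v=\frac{\sigma^2}2g(m),\qquad g(m)=\frac1N\sum_i\frac1{\kappa_i+m}. \tag{19}
$$

Moreover $\lambda_0=m$ and $\gamma=m|g'(m)|/g(m)$. Let $V$ denote the stationary variance at one node. For lattices we need the function

$$
g_d(m)=\frac1{(2\pi)^d}\int_{[-\pi,\pi]^d}\frac{d\theta}{m+2\sum_i(1-\cos\theta_i)}.
$$

**Corollary 4.1.** *Consider the $d$-dimensional discrete torus with $N$ nodes, equal side lengths and unit nearest-neighbour weights.*

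*(a) For $d=1$, uniformly in $N\ge3$ and $-1\le p<0$,*

$$
V\asymp\max\big\{(N|p|)^{-2/(k+1)},\ |p|^{-2/(k+3)}\big\},\qquad\lambda\asymp|p|V^n.
$$

*In (b) and (c), $V$ and $\lambda$ denote arbitrary limit points as $N\to\infty$, and then $p\nearrow0$.*

*(b) For $d=2$, with $s_0=\sigma^2/(8\pi)$,*

$$
V=s_0\Big(\log\frac1{|p|}-n\log\log\frac1{|p|}+\log\frac{32}{k!!\,s_0^n}\Big)+o(1),\qquad\lambda\sim k!!\,|p|\Big(s_0\log\frac1{|p|}\Big)^n.
$$

*(c) For $d\ge3$, with $v_*=\sigma^2g_d(0)/2<\infty$,*

$$
V\to v_*,\qquad\lambda\sim k!!\,v_*^n\,|p|.
$$

*Proof.* (a) Since $g(m)\le1/m$, equation (19) shows that $m$ is bounded. The eigenvalues are $4\sin^2(\pi i/N)$, so $g(m)\asymp(Nm)^{-1}+m^{-1/2}$. Hence

$$
v\asymp\max\big\{(N|p|v^n)^{-1},\ (|p|v^n)^{-1/2}\big\}.
$$

Solve for $v$ and apply Theorem 3.1(i).

For (b) and (c), the functions $g$ and $g'$ converge to $g_d$ and $g_d'$, locally uniformly on $(0,\infty)$, as $N\to\infty$. By monotonicity, $m$ converges to the solution of (19) with $g_d$ in place of $g$. This solution tends to zero as $p\nearrow0$.

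(b) The Green function of the square lattice has the classical expansion $g_2(m)=\frac1{4\pi}\log(32/m)+o(1)$, and $m|g_2'(m)|$ is bounded. Thus $\gamma\to0$ while $\gamma v$ stays bounded. Theorem 3.1(ii) gives $\lambda\sim m$ and $V=v+o(1)$. By (19),

$$
v=s_0\log\frac{32}{k!!\,|p|\,v^n}+o(1).
$$

So $v\sim s_0\log(1/|p|)$. Substituting this into the right side proves the claim.

(c) Dominated convergence gives $g_d(m)\to g_d(0)$ and $m|g_d'(m)|\to0$. Theorem 3.1(ii) applies again. ∎

On a ring, the scalar exponent $2/(k+1)$ thus governs only the window $|p|\lesssim N^{-(k+3)/2}$. On large lattices of dimension at least three, the variance at a node does not diverge. The spatial mean $\bar U$ still provides a warning there. Applying Theorem 3.1(ii) to the constant vector gives, in the limit of (c),

$$
N\operatorname{Var}\bar U\sim\frac{\sigma^2}{2\,k!!\,v_*^n\,|p|},
$$

so its exponent is the same for every $k$.

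On heterogeneous networks, the theorem identifies which nodes carry the warning. Take a star with $N'$ leaves, unit weights and $1/N'\le|p|\le1$. The leaves share a damping coefficient $m$, and

$$
G_{\rm hub,hub}=\Big(M_{\rm hub}+\frac{N'm}{1+m}\Big)^{-1},\qquad G_{\rm leaf,leaf}=\frac1{1+m}+\frac{G_{\rm hub,hub}}{(1+m)^2}.
$$

The second formula and (3) give $m\gtrsim|p|$. Both entries are then bounded, so $m$ and $M_{\rm hub}$ are $O(|p|)$. Hence the variance at the hub grows like $(N'|p|)^{-1}$, while the variance at a leaf stays of order one.

Theorem 3.1 also bounds the error of a sliding-window alarm. In the stationary regime, let $\hat V=T^{-1}\int_0^TU_x(t)^2\,dt$. The definition of the spectral gap and (15) give

$$
\operatorname{Var}\hat V\le\frac{2\operatorname{Var}_\mu(u_x^2)}{\lambda T}\le\frac{C\,(V_\infty)_{xx}^2}{\lambda_0T}.
$$

Suppose two values of $p$ give variances that differ by a factor of at least two, and place the alarm threshold midway between them. By Chebyshev's inequality, each of the two error probabilities is at most $C/(\lambda_0T)$, with $\lambda_0$ evaluated at the true parameter. This holds on every network.

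Finally, we let the parameter drift. The result is that $|p|$ in (19) should be increased by the distance the parameter travels during one recovery time.

**Theorem 4.2 (drifting parameter).** *Consider (1) on a homogeneous network with $p(t)=\varepsilon t$, where $\varepsilon>0$. Fix $t\le0$, and let $m>0$ be the unique solution of*

$$
m=k!!\Big(|p(t)|+\frac\varepsilon m\Big)v^n,\qquad v=\frac{\sigma^2}2g(m).
$$

*If $U$ starts from a deterministic, spatially constant state at a time $t_0\le t-2/m$, then*

$$
cv\le\operatorname{Var}U_x(t)\le Cv.
$$

*Proof.* The right side of the equation for $m$ decreases from infinity to zero, so the solution exists and is unique. Put $\tau=1/m$ and $\alpha=|p(t)|+\varepsilon\tau$, so that $\alpha\tau v^n=1/k!!$.

A solution of $dZ=-KZ\,ds+\sqrt2\,dW$ started at zero has, after time $r$, the variance

$$
\Sigma(r)=\frac2N\sum_i\int_0^re^{-2\kappa_is}\,ds
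$$

at each node. This function is increasing and concave. Comparing the sums term by term gives $\Sigma(\tau)\asymp\Sigma(2\tau)\asymp v$.

*Step 1: Upper bound.* Start $Z$ at time $t-2\tau$, with the same noise as $U$, and put $Y=U-Z$. By homogeneity, $F(s)=\mathbb EY_x(s)^{2k}$ does not depend on $x$. We have $\sum_xY_x^{2k-1}(KY)_x\ge0$. Young's inequality gives

$$
y^{2k-1}(y+z)^k\ge\tfrac12|y|^{3k-1}-C|z|^{3k-1}.
$$

Averaging over $x$ and using Jensen's inequality, we find

$$
F'(s)\le|p(s)|\big(-cF(s)^{1+n/k}+Cv^{k+n}\big),\qquad t-2\tau\le s\le t.
$$

Whenever $F$ exceeds a sufficiently large multiple of $v^k$, this implies $(F^{-n/k})'\ge c|p(s)|$. Therefore

$$
F(s)\le Cv^k+C\Big(\int_{t-2\tau}^s|p(r)|\,dr\Big)^{-k/n}.
$$

For $s\in[t-\tau,t]$ the integral is at least $\alpha\tau$. Hence $\mathbb EU_x(s)^{2k}\le Cv^k$ on this interval, which implies the upper bound.

*Step 2: Lower bound.* For $0<\theta\le1$, Duhamel's formula gives

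$$
U_x(t)=\big(e^{-\theta\tau K}U(t-\theta\tau)\big)_x+\tilde Z+\mathcal R.
$$

The stochastic convolution $\tilde Z$ is independent of the first term and has variance $\Sigma(\theta\tau)\ge c\theta v$. The matrices $e^{-rK}$ are stochastic, so Step 1 bounds the nonlinear term by

$$
\|\mathcal R\|_2\le C\theta\tau\alpha\,v^{k/2}\le C\theta\sqrt v.
$$

The standard deviation of $U_x(t)$ is therefore at least $(\sqrt{c\theta}-C\theta)\sqrt v$. Choosing $\theta$ small, depending only on $k$, finishes the proof. ∎

The variance thus remains finite at the bifurcation time $t=0$. For small $\varepsilon$, it has order $\varepsilon^{-2/(k+3)}$ for the scalar model of [19]. In the limit $N\to\infty$, it has order $\varepsilon^{-2/(k+7)}$ on the ring and $\log(1/\varepsilon)$ on the square lattice.
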